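\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\bR}{\mathbf R}
\newcommand{\bP}{\mathbf P}
\newcommand{\ent}[1]{\langle #1\rangle}
\newcommand{\mmod}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}

\begin{document}

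\title[Automorphism groups of free Cantor algebras]{Automorphism groups of free Cantor algebras of arbitrary type: finiteness properties and homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cantor algebra of type $(m,n)$ is a set $X$ together with a bijection $X^m\to X^n$. For $m=1$, the automorphism groups of the finitely generated free algebras are the Higman--Thompson groups. For all $m<n$, we show that these automorphism groups are of type $F_\infty$, compute their integral homology, and classify them up to isomorphism. The case $m=1$ is due to Brown, Szymik--Wahl, and Higman and Pardo, respectively.

The finiteness result comes from a theorem about algebras with several sorts of elements and several bijections, whose hypothesis involves only the monoid of isomorphism classes of free algebras.

For $m\ge2$ two new phenomena appear. Homological stability fails, and we identify the unstable homology by a stable splitting of the classifying space. Moreover, the group determines the free algebra, which is false for Higman--Thompson groups.
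\end{abstract}

\maketitle

\section{Introduction}

Cantor algebras arose in the work of J\'onsson--Tarski \cite{JT61} and \'Swierczkowski \cite{Sw61} on free algebras that have bases of different sizes. Given $1\le m<n$, a \emph{Cantor algebra of type $(m,n)$} is a set $X$ with a bijection $X^m\to X^n$. The free algebras of distinct finite ranks $r$ and $r'$ are isomorphic exactly when $r,r'\ge m$ and $r\equiv r' \pmod{n-m}$. We write $G^{m,n}_r$ for the automorphism group of the free algebra of rank $r$.

The main reason for studying these groups is that $G^{1,n}_r$ is the Higman--Thompson group $V_{n,r}$. Higman \cite{Hi74} used this description to show that $V_{n,r}$ is finitely presented, and Brown \cite{Br87} used it to show that $V_{n,r}$ is of type $F_\infty$, meaning that it has a classifying space with finitely many cells in each dimension.

A second reason is the link with stable homotopy theory. Szymik--Wahl \cite{SW19} proved that $V_{n,r}$ has the homology of a component of the infinite loop space of the Moore spectrum $\bS/(n-1)$. In particular, Thompson's group $V=V_{2,1}$ is acyclic. Their theorem is a basic computation in the algebraic $K$-theory of algebraic theories \cite{BS}, and it has been extended to topological full groups by Li \cite{Li25} and to scissors automorphism groups by Kupers--Lemann--Malkiewich--Miller--Sroka \cite{KLMMS}.

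Third, the isomorphism problem has an unexpected answer. By results of Higman \cite{Hi74} and Pardo \cite{Pa11}, one has $V_{n,r}\cong V_{n',r'}$ if and only if $n=n'$ and $\gcd(n-1,r)=\gcd(n-1,r')$. Thus non-isomorphic free algebras can have isomorphic automorphism groups.

All of this concerns $m=1$, where any two bases have a common expansion. The general finiteness theorems of Farley--Hughes \cite{FH18} and Thumann \cite{Thu17} also rely on common expansions. For $m\ge 2$ these do not exist (Remark \ref{rem:ore}). We know of no printed source for the following natural question, and to our knowledge no part of it has been answered.

\begin{question}
Let $m\ge2$. Is $G^{m,n}_r$ of type $F_\infty$? What is its homology? When are two of these groups isomorphic?
\end{question}

We answer all three parts, starting with the first.

\begin{theorem}\label{thm:finf}
The group $G^{m,n}_r$ is of type $F_\infty$ for all $1\le m<n$ and $r\ge 1$.
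\end{theorem}

The proof works for a much larger class of algebras. We describe this class next, and then state the remaining results.

\subsection*{Cantor systems}
A \emph{Cantor system} $\cP$ consists of a finite set $\Sigma$ of \emph{sorts} and a finite family $(w_j^-,w_j^+)_{j\in J}$ of pairs of non-empty words in $\Sigma$. A \emph{sorted set} is a disjoint union $X=\bigsqcup_{x\in\Sigma}X_x$, and for a word $w=x_1\cdots x_k$ we put $X^w=X_{x_1}\times\dots\times X_{x_k}$. A \emph{$\cP$-algebra} is a sorted set $X$ with bijections
\[f_j\colon X^{w_j^-}\to X^{w_j^+}\qquad (j\in J).\]
Homomorphisms are the sort-preserving maps that commute with the $f_j$. Cantor algebras of type $(m,n)$ correspond to one sort $x$ and the single pair $(x^m,x^n)$.

A finite sorted set, or a word, has a \emph{rank} in $\N^\Sigma$, which counts the occurrences of each sort. Let $G_\cP(c)$ be the automorphism group of the free $\cP$-algebra of rank $c$. Let $M_\cP$ be the commutative monoid obtained from $\N^\Sigma$ by imposing the relations $\rk w_j^-=\rk w_j^+$. An element of $M_\cP$ is \emph{periodic} if it has only finitely many multiples.

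\subsection*{Statement of results}
Our main tool is a cube complex $\fX$ whose vertices are the finite bases of a free algebra.

\begin{theorem}[Section \ref{sec:complex}]\label{thm:complex}
For every Cantor system $\cP$ and every $c\in\N^\Sigma$, the group $G_\cP(c)$ acts with finite stabilizers on $\fX$, which is a locally finite, complete $\mathrm{CAT}(0)$ cube complex.
\end{theorem}

For Higman--Thompson groups, $\fX$ is a version of the complex of Stein \cite{St92}. In general it is the algebraic counterpart of the complex that Farley \cite{Fa05} attached to the braided diagram groups of Guba--Sapir \cite{GS97}. We work with bases rather than diagrams, which ensures that all automorphisms are accounted for. From Theorem \ref{thm:complex} and Brown's criterion we will deduce:

\begin{theorem}[Section \ref{sec:morse}]\label{thm:general}
Let $\cP$ be a Cantor system and $c\in\N^\Sigma$.
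\begin{enumerate}
\item If every $e\in M_\cP$ with $c+e=c$ is periodic, then $G_\cP(c)$ is of type $F_\infty$.
\item Otherwise, there is a Cantor system $\cP'$ with the same sorts and the same monoid such that $G_{\cP'}(c)$ is not finitely generated.
\end{enumerate}
\end{theorem}

If there is only one sort, then $M_\cP$ is either finite or equal to $\N$, and the hypothesis of (1) holds in both cases. So Theorem \ref{thm:general} implies Theorem \ref{thm:finf}.

\medskip
\noindent\textbf{A note on the hypothesis.}
By part (2), no weaker condition on $M_\cP$ and $c$ can replace the one in part (1). We do not claim that the condition is necessary for an individual system.

\subsection{The isomorphism problem}
If $r<m$, then $G^{m,n}_r$ is the symmetric group $\Sym_r$. The following result completes the classification of the other groups.

\begin{theorem}[Section \ref{sec:iso}]\label{thm:iso}
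Let $2\le m<n$ and $1\le m'<n'$, and let $r\ge m$ and $r'\ge m'$. Then $G^{m,n}_r\cong G^{m',n'}_{r'}$ if and only if $m=m'$, $n=n'$ and $r\equiv r'\pmod{n-m}$.
\end{theorem}

\subsection{Homology}
The finitely generated free $\cP$-algebras and their isomorphisms form a symmetric monoidal groupoid under coproduct. Its group completion is a connective spectrum $K(\cP)$, the \emph{algebraic $K$-theory} of $\cP$. Write $\bS$ for the sphere spectrum.

\begin{theorem}[Section \ref{sec:homology}]\label{thm:K}
The spectrum $K(\cP)$ is the cofiber of the map $\bS^{\oplus J}\to\bS^{\oplus\Sigma}$ whose matrix has columns $\rk w_j^+-\rk w_j^-$. For Cantor algebras of type $(m,n)$ it is the Moore spectrum $\bS/(n-m)$.
\end{theorem}

This determines the homology of $G_r^{m,n}$ only in the limit $r\to\infty$. To describe the rest, let $L_N$ be the simplicial complex whose vertices are the ordered $m$-tuples of distinct elements of $\{1,\dots,N\}$, and whose simplices are the sets of pairwise disjoint tuples. For $N\ge m$, let $E_N$ be the mapping cone of the projection
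\[E\Sym_N\times_{\Sym_N}L_N\longrightarrow B\Sym_N .\]

\begin{theorem}[Section \ref{sec:homology}]\label{thm:homology}
Let $1\le m<n$ and $r\ge m$, and put $d=n-m$. There is an equivalence of spectra
\[\Sigma^\infty_+BG^{m,n}_r\ \simeq\ \Sigma^\infty_+\Omega_0^\infty(\bS/d)\ \oplus \bigoplus_{\substack{N\ge m\\ N\equiv r \bmod d}}\Sigma^\infty E_N ,\]
where $\Omega^\infty_0$ denotes the identity component of the infinite loop space. Hence
\[H_i(G^{m,n}_r;\Z)\ \cong\ H_i(\Omega_0^\infty(\bS/d);\Z)\ \oplus \bigoplus_{\substack{N\ge m\\ N\equiv r \bmod d}}\widetilde H_i(E_N;\Z).\]
\end{theorem}

For $m=1$, the complex $L_N$ is a simplex and $E_N$ is contractible. We thus recover the homology computation of Szymik--Wahl, by a proof that does not use homological stability. Such a proof is needed here, in view of the following consequence.

\begin{corollary}[Section \ref{sec:homology}]\label{cor:homology}
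Let $2\le m<n$ and $r\ge m$, and put $d=n-m$.
\begin{enumerate}
\item The group $G^{m,n}_r$ is rationally acyclic.
\item Its abelianization is $(\Z/2)^k$, where $k$ is the number of true statements among the following three: $d$ is even; $r\equiv m\pmod d$; $r\equiv m+1\pmod d$.
\item The sequence $G_m^{m,n}\to G_{m+1}^{m,n}\to\cdots$ does not satisfy homological stability, even in degree one.
\end{enumerate}
\end{corollary}

\section{Free algebras and their bases}\label{sec:free}

Fix a Cantor system $\cP$. In this section we describe bases combinatorially. Arguments of this kind go back to \cite{Sw61,Hi74}.

A \emph{slot} of type $j$ in a sorted set $X$ is a triple $s=(j,\varepsilon,a)$ with $\varepsilon\in\{-,+\}$ and $a\in X^{w_j^\varepsilon}$. We call $s$ \emph{negative} or \emph{positive} according to $\varepsilon$, and write $\ent s$ for the set of entries of $a$. The slot is \emph{injective} if its entries are distinct. Two slots $s,t$ are \emph{disjoint} if $\ent s\cap\ent t=\emptyset$.

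A $\cP$-algebra structure on $X$ is the same as a perfect matching, for each $j$, between the negative and the positive slots of type $j$. We write $\bar s$ for the slot matched with $s$, and call $\{s,\bar s\}$ a \emph{block}. Homomorphisms are the sort-preserving maps that send blocks to blocks. A subset $B$ of an algebra $X$ is a \emph{basis} if $X$ is free on $B$.

\begin{definition}[Orientation]
Let $X$ be a $\cP$-algebra and $B\subseteq X$. An \emph{orientation based at $B$} designates one slot of each block as its \emph{parent} and the other as its \emph{child}, so that:
\begin{itemize}
\item[(O1)] the children are injective and pairwise disjoint, and their entries make up $X\smallsetminus B$;
\item[(O2)] there is a function $\rho\colon X\to\N$ with $\rho(a)<\rho(b)$ whenever $s$ is a parent, $a\in\ent s$ and $b\in\ent{\bar s}$.
\end{itemize}
\end{definition}

The next lemma is the key to the contractibility of our complex.

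\begin{lemma}\label{lem:compare}
Let $o$ and $o'$ be distinct orientations of $X$, based at $B$ and $B'$ respectively. Then some child of $o'$ has all its entries in $B$.
\end{lemma}

\begin{proof}
Let $\rho$ be a function as in (O2) for $o$. Among the slots that are parents for $o$ and children for $o'$, choose $s$ so that the maximum of $\rho$ on $\ent s$ is least. Suppose that some $a\in\ent s$ is not in $B$. Then $a\in\ent t$ for a child $t$ of $o$, and $t\ne s$. The entries of $\bar t$ have $\rho$-value less than $\rho(a)$, so by minimality $\bar t$ is not a child for $o'$. Hence $s$ and $t$ are distinct children for $o'$ with a common entry, contrary to (O1).
\end{proof}

\begin{proposition}\label{prop:basis}
Every sorted set $A$ is a basis of an algebra $F(A)$. A subset $B$ of an algebra $X$ is a basis if and only if there is an orientation based at $B$, and this orientation is unique.
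\end{proposition}

\begin{proof}
Suppose that there is an orientation based at $B$, and let $\varphi$ be a sort-preserving map from $B$ to an algebra $Y$. Extend $\varphi$ by induction on $\rho$, as follows. An element $b\notin B$ occurs in a unique position of a unique child $s$, and $\varphi$ is already defined on $\ent{\bar s}$. Let $\varphi(b)$ be the entry in that position of the slot matched with $\varphi(\bar s)$. The resulting map sends blocks to blocks, and it is the only extension that does. So $B$ is a basis.

To construct $F(A)$, start with $X_0=A$, with no slots matched. Obtain $X_{k+1}$ from $X_k$ by adjoining, for each unmatched slot $s$ of $X_k$, a tuple of new distinct elements of the required sorts, and matching the slot $\bar s$ that they form with $s$. The union $F(A)$ of the $X_k$ is an algebra. Taking the slots $\bar s$ as children gives an orientation based at $A$, so $A$ is a basis.

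If $B$ is any basis of $X$, the isomorphism $F(B)\to X$ carries this orientation to one based at $B$. Uniqueness follows from Lemma \ref{lem:compare} with $B=B'$, since the words $w_j^\pm$ are non-empty.
\end{proof}

We say that a slot \emph{lies in} a basis $B$ if it is injective and all its entries belong to $B$. Such a slot is a parent for the orientation of $B$.

\begin{lemma}\label{lem:move}
If $s$ lies in a basis $B$, then $B_s=(B\smallsetminus\ent s)\cup\ent{\bar s}$ is a basis. Its orientation differs from that of $B$ exactly on the block $\{s,\bar s\}$.
\end{lemma}

\begin{proof}
Making $s$ the child in place of $\bar s$ gives (O1) for $B_s$. For (O2), use the function that is $0$ on $\ent{\bar s}$ and $\rho+1$ elsewhere.
\end{proof}

We call the passage from $B$ to $B_s$ a \emph{move}. If $\sigma$ is a finite set of pairwise disjoint slots lying in $B$, the corresponding moves can be made in any order, and we denote the resulting basis by $B_\sigma$.

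By freeness, $\Aut(X)$ is transitive on the finite bases of any given rank. The stabilizer of such a basis is the finite group of its sort-preserving permutations.

\begin{remark}\label{rem:ore}
For Cantor algebras of type $(m,n)$, call a move along a negative slot an \emph{expansion}. A negative slot that is a child remains so after any expansion. If $m\ge2$, two distinct negative slots $s,t$ lying in $B$ can share an entry. By (O1), the bases $B_s$ and $B_t$ then have no common iterated expansion.
\end{remark}

\section{The complex}\label{sec:complex}

Let $A$ be a finite sorted set of rank $c$. Put $X=F(A)$ and $G=G_\cP(c)$, and let $\fB$ be the set of blocks of $X$.

\subsection{Construction}
We identify a basis with the point of $\{0,1\}^{\fB}$ whose coordinate at a block is $0$ if the parent is negative, and $1$ if it is positive. Distinct bases give distinct points, by (O1). Let $B$ be a finite basis and $\sigma$ a set of pairwise disjoint slots lying in $B$. By Lemma \ref{lem:move}, the bases $B_\tau$ with $\tau\subseteq\sigma$ are the vertices of a face $C(B,\sigma)$ of $[0,1]^\fB$, of dimension $|\sigma|$.

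\begin{definition}[Complex of bases]
The cube complex $\fX$ is the union of the cubes $C(B,\sigma)$, with the CW topology.
\end{definition}

For $\tau\subseteq\sigma$ we have $C(B,\sigma)=C(B_\tau,(\sigma\smallsetminus\tau)\cup\bar\tau)$, where $\bar\tau=\{\bar s:s\in\tau\}$. So our collection of cubes is closed under taking faces, and the cubes having $B$ as a vertex are exactly those of the form $C(B,\sigma)$. The link $\lk(B)$ is therefore the finite flag complex whose simplices are the non-empty sets of pairwise disjoint slots lying in $B$. The group $G$ acts on $\fX$ by permuting the coordinates, and cell stabilizers are finite.

\begin{proposition}\label{prop:contractible}
The complex $\fX$ is contractible.
\end{proposition}

\begin{proof}
In this proof, parents and children refer to the orientation of $A$. Let $\rho$ be as in (O2), and let $\ell$ bound the lengths of the words $w_j^\pm$. For a finite basis $B$, set
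\[\Phi(B)=\sum_{b\in B}(\ell+1)^{\rho(b)} .\]
The change in $\Phi$ under a move depends only on the slot, so $\Phi$ extends affinely to each cube. Each entry of a child contributes more than all the entries of its parent together. Hence a move along $s$ lowers $\Phi$ if $s$ is a child, and raises $\Phi$ if $s$ is a parent.

The descending link of $B$ is thus spanned by the children lying in $B$. These are pairwise disjoint, so they span a simplex. By Lemma \ref{lem:compare}, the simplex is non-empty when $B\ne A$. In particular $A$ is the only vertex at which $\Phi$ attains its minimum. By the Morse Lemma \ref{lem:morse}, all non-empty sublevel complexes are contractible, and hence so is $\fX$.
\end{proof}

\begin{corollary}\label{cor:ranks}
The ranks of the finite bases of $X$ are exactly the elements of $\N^\Sigma$ that equal $c$ in $M_\cP$.
\end{corollary}

\begin{proof}
A move changes the rank by one application of a defining relation of $M_\cP$, and every such application is realized by a move. Now use that $\fX$ is connected.
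\end{proof}

\subsection{The CAT(0) property}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
The complex $\fX$ is simply connected and its links are flag, so it is $\mathrm{CAT}(0)$ by Gromov's criterion. It is complete because it is locally finite. Both facts hold without a bound on the dimension; see \cite[Theorems B.8 and A.6]{Le13}.
\end{proof}

\begin{corollary}\label{cor:fixed}
Every finite subgroup of $G$ fixes a vertex of $\fX$. A subgroup that fixes two distinct vertices $B$ and $B'$ preserves a non-empty simplex of $\lk(B)$.
\end{corollary}

\begin{proof}
A finite group acting on a complete $\mathrm{CAT}(0)$ space fixes a point \cite[Corollary II.2.8]{BH99}. Rounding down the coordinates of this point gives a fixed vertex. A subgroup fixing $B$ and $B'$ fixes the geodesic between them pointwise. A point of this geodesic that is close to $B$, but different from it, lies in the interior of a cube $C(B,\sigma)$ with $\sigma\neq\emptyset$. The subgroup preserves $\sigma$.
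\end{proof}

\section{Discrete Morse theory on the complex of bases}\label{sec:morse}

We now prove Theorem \ref{thm:general}. The idea is to filter $\fX$ by the size of a basis. For this to work we first modify the system.

\subsection{Changing the system}
By the Yoneda lemma, $G_\cP(c)$ is anti-isomorphic to the group of natural automorphisms of the functor $Y\mapsto Y^w$ on $\cP$-algebras, where $w$ is any word of rank $c$.

A \emph{weight} for $\cP$ is a function $\lambda\colon\Sigma\to\{1,2,\dots\}$ whose additive extension to words satisfies $\lambda(w_j^-)\ne\lambda(w_j^+)$ for all $j$.

\begin{lemma}\label{lem:weight}
One can replace $\cP$ by a system that has a weight, without changing $G_\cP(c)$, the monoid $M_\cP$, or the class of $c$ in it.
\end{lemma}

\begin{proof}
Give each sort weight $1$. Whenever $w_j^-$ and $w_j^+$ have the same length $k$, introduce a new sort $y_j$ of weight $k+1$, and replace the $j$-th pair by $(w_j^-,y_j)$ and $(y_j,w_j^+)$. This does not change the monoid. Forgetting the new sorts and composing the two bijections is an equivalence between the categories of algebras, and it commutes with the functors $Y\mapsto Y^w$.
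\end{proof}

\begin{lemma}\label{lem:retract}
Let $\cP'$ be obtained from $\cP$ by adding a pair $(u,v)$ whose ranks are equal in $M_\cP$. Then $M_{\cP'}=M_\cP$, and $G_\cP(c)$ is a retract of $G_{\cP'}(c)$.
\end{lemma}

\begin{proof}
The first claim is clear. By Corollary \ref{cor:ranks}, the free $\cP$-algebras of ranks $\rk u$ and $\rk v$ are isomorphic, so there is a bijection $Y^u\to Y^v$ that is natural in the $\cP$-algebra $Y$. This gives a functor from $\cP$-algebras to $\cP'$-algebras which is a section of the forgetful functor. Both functors preserve underlying sorted sets. Precomposition with them gives homomorphisms $G_\cP(c)\to G_{\cP'}(c)\to G_\cP(c)$ whose composite is the identity.
\end{proof}

\begin{lemma}\label{lem:dickson}
There are a finite set $D\subseteq\N^\Sigma$ and non-zero vectors $e_1,\dots,e_t\in\N^\Sigma$, with $c+e_i=c$ in $M_\cP$, such that every vector equal to $c$ in $M_\cP$ has the form $c_0+\sum k_ie_i$ with $c_0\in D$ and $k_i\in\N$.
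\end{lemma}

\begin{proof}
Let $U$ be the set of vectors equal to $c$ in $M_\cP$, and let $Z$ be the set of vectors $e$ with $c+e=c$ in $M_\cP$. Order $\N^\Sigma$ coordinatewise. By Dickson's lemma, every subset has finitely many minimal elements. Let $D$ consist of the minimal elements of $U$, and let the $e_i$ be the minimal elements of $Z\smallsetminus\{0\}$.

If $a\le b$ both lie in $U$, or both lie in $Z$, then $b-a\in Z$. Hence $U=D+Z$, and $Z$ is generated by the $e_i$.
\end{proof}

\subsection{Descending links}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
By Lemma \ref{lem:weight}, we may assume that $\cP$ has a weight $\lambda$. Let $e_1,\dots,e_t$ be as in Lemma \ref{lem:dickson}. By hypothesis, there are integers $1\le p_i<q_i$ with $p_ie_i=q_ie_i$ in $M_\cP$. Retracts of groups of type $F_\infty$ are of type $F_\infty$ \cite{Al94}. By Lemma \ref{lem:retract}, we may therefore assume that for each $i$ the system contains a pair of words of ranks $p_ie_i$ and $q_ie_i$. The function $\lambda$ is still a weight, and the conclusion of Lemma \ref{lem:dickson} still holds.

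Let $h(B)$ be the total weight of the elements of a basis $B$. Then $h$ extends to a $G$-invariant function on $\fX$ that is affine on cubes and non-constant on edges. Each sublevel complex $\fX^{\le k}$ is cocompact, since $\fX$ is locally finite and bases of the same rank lie in one orbit.

The descending link of $B$ is the flag complex of pairwise disjoint slots $s$ lying in $B$ for which $h(B_s)<h(B)$. Let $\ell$ bound the lengths of the words of $\cP$, fix $k\ge0$, and put $\kappa=(2k+2)\ell+1$. By Corollary \ref{cor:ranks} and Lemma \ref{lem:dickson}, if $h(B)$ is large enough then $\rk B\ge \kappa q_ie_i$ for some $i$. In that case, $\kappa$ pairwise disjoint descending slots lie in $B$. Any $2k+2$ slots have fewer than $\kappa$ entries in total, so they are all disjoint from one of these. By Lemma \ref{lem:stars}, the descending link is $k$-connected.

Thus the connectivity of the descending link of $B$ tends to infinity with $h(B)$. The Morse Lemma \ref{lem:morse} and Brown's criterion (Theorem \ref{thm:brown}) now show that $G$ is of type $F_\infty$.
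\end{proof}

\subsection{Failure of finite generation}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
The set $Z=\{z\in M_\cP: c+z=c\}$ is a submonoid containing a non-periodic element, so it is infinite. Since the words of $\cP$ are non-empty, this forces $c\ne0$. Let $w$ be a word of rank $c$, and form $\cP'$ by adding the pair $(w,w)$, with index $j_0$. We work in the complex $\fX$ of $\cP'$, with each edge directed from coordinate $0$ to coordinate $1$.

For $z\in Z$, define a $1$-cochain $\omega_z$ as follows. It takes the value $1$ on the edge $C(B,\{s\})$ if $s$ has type $j_0$ and the rank of $B\smallsetminus\ent s$ represents $z$. It is $0$ on all other edges. Opposite edges of a square have the same type, and the corresponding ranks differ by a defining relation. So $\omega_z$ is a cocycle, and it is invariant under $G_{\cP'}(c)$.

Let $\chi_z(g)$ be the value of $\omega_z$ on an edge path from a vertex $B$ to $gB$. Since $\fX$ is simply connected and $\omega_z$ is invariant, this depends neither on the path nor on $B$, and $\chi_z$ is a homomorphism. Paths are finite, so the $\chi_z$ combine into a homomorphism
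\[\chi\colon G_{\cP'}(c)\to\bigoplus_{z\in Z}\Z .\]
Given $z\in Z$, Corollary \ref{cor:ranks} provides a basis $B$ and a negative slot $s$ of type $j_0$ lying in $B$ such that $\rk(B\smallsetminus\ent s)$ represents $z$. The bases $B$ and $B_s$ have the same rank, so $B_s=gB$ for some $g$. Then $\chi(g)$ generates the summand indexed by $z$. Hence $\chi$ is surjective.
\end{proof}

\section{The isomorphism problem}\label{sec:iso}

In this section $G=G^{m,n}_r$, with $m<n$ and $r\ge m$. Put $d=n-m$. By Corollary \ref{cor:ranks}, the sizes of the finite bases form the progression
\[\Pi=\{N\ge m : N\equiv r \bmod d\}.\]
The stabilizer of a basis $B$ is the full symmetric group $\Sym(B)$. We will recover $\Pi$ and $m$ from the finite subgroups of $G$.

\begin{lemma}\label{lem:maximal}
If $m=1$, then $G$ has no maximal finite subgroup. If $m\ge 2$, the maximal finite subgroups are exactly the groups $\Sym(B)$.
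\end{lemma}

\begin{proof}
By Corollary \ref{cor:fixed}, every finite subgroup is contained in some $\Sym(B)$. If $m=1$, the negative slots lying in $B$ are pairwise disjoint, and $\Sym(B)$ preserves the set $\sigma$ of all of them. So $\Sym(B)$ is contained in $\Sym(B_\sigma)$, which has larger order.

Let $m\ge2$, let $\sigma$ be a simplex of $\lk(B)$, and let $s\in\sigma$. The transposition of two entries of $s$ sends $s$ to a different slot that is not disjoint from $s$. So it does not preserve $\sigma$. By Corollary \ref{cor:fixed}, $B$ is the only vertex fixed by $\Sym(B)$. Any finite group containing $\Sym(B)$ therefore fixes $B$, and equals $\Sym(B)$.
\end{proof}

\begin{lemma}\label{lem:intersection}
Let $m\ge2$ and $|B|=N$. The largest order of the intersection of $\Sym(B)$ with a different maximal finite subgroup is $(N-m)!$.
\end{lemma}

\begin{proof}
If $s$ is a negative slot lying in $B$, then $\Sym(B_s)$ differs from $\Sym(B)$, and both contain the $(N-m)!$ permutations of $B$ that fix the entries of $s$.

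Conversely, by Corollary \ref{cor:fixed}, any such intersection preserves a non-empty simplex $\sigma$ of $\lk(B)$. Suppose that $\sigma$ has $a$ negative and $b$ positive slots, and put $q=N-am-bn$. The stabilizer of $\sigma$ in $\Sym(B)$ has order $a!\,b!\,q!$. If $a+b=1$, this is $q!\le(N-m)!$. If $a+b\ge 2$, it is at most $(a+b+q)!$, and
\[a+b+q\le N-2(m-1)\le N-m.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
If the three conditions hold, the free algebras are isomorphic by Corollary \ref{cor:ranks}. Conversely, suppose that the groups are isomorphic. Lemma \ref{lem:maximal} gives $m'\ge2$. It also shows that the orders of the maximal finite subgroups are the numbers $N!$ with $N\in\Pi$. Hence the two progressions coincide, so $n-m=n'-m'$ and $r\equiv r'\pmod{n-m}$. Finally, Lemma \ref{lem:intersection} gives $(N-m)!=(N-m')!$ for all $N\in\Pi$, and thus $m=m'$.
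\end{proof}

\section{Homology of the automorphism groups}\label{sec:homology}

The contractibility of $\fX$ gives a presentation of the groupoid of free algebras as an $E_\infty$-space. This is a homotopical version of the universal property of Thompson's groups studied by Fiore--Leinster \cite{FL10}. It takes the place of the homotopy colimit argument by which Szymik--Wahl \cite{SW19} identify the $K$-theory when $m=1$. After passing to suspension spectra, the relation $x^m=x^n$ becomes $x^m(1-x^d)=0$. The two factors will give the two parts of Theorem \ref{thm:homology}.

We work with $\infty$-categories, so all colimits are homotopy colimits, and we use the following standard facts from \cite{Lu17}. In a presentably symmetric monoidal $\infty$-category, the free commutative algebra on an object $Y$ is $\Free(Y)=\coprod_k(Y^{\otimes k})_{h\Sym_k}$. Pushouts of commutative algebras are relative tensor products, and are computed by the bar construction. The forgetful functor preserves geometric realizations. Commutative algebras in spaces are $E_\infty$-spaces; for a set $S$, the $E_\infty$-space $\Free(S)$ is the groupoid of finite sets labeled by $S$. Group completion is a left adjoint from $E_\infty$-spaces to connective spectra, and sends $\Free(S)$ to $\bS^{\oplus S}$.

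\subsection{A presentation of the groupoid of free algebras}
Let $R$ be the $E_\infty$-space given by the groupoid of finitely generated free $\cP$-algebras. It has one component $BG_\cP(c)$ for each element $c$ of $M_\cP$. The functor $A\mapsto F(A)$ gives a map $\Free(\Sigma)\to R$.

Let $F_j$ be the algebra freely generated by a block of type $j$. Each of the two slots of this block is a basis, so we have isomorphisms
\begin{equation}\label{eq:path}
F(w_j^-)\cong F_j\cong F(w_j^+),
\end{equation}
which define a path in $R$. Map $J\times\partial\Delta^1$ to $\Free(\Sigma)$ by $(j,0)\mapsto w_j^-$ and $(j,1)\mapsto w_j^+$. The paths \eqref{eq:path} then give a map from a pushout of $E_\infty$-spaces,
\[Q=\Free(\Sigma)\sqcup_{\Free(J\times\partial\Delta^1)}\Free(J\times\Delta^1)\longrightarrow R .\]

\begin{proposition}\label{prop:presentation}
The map $Q\to R$ is an equivalence.
\end{proposition}

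\begin{proof}
We show that its homotopy fiber over a free algebra $X$ is the complex $\fX$ of bases of $X$. This suffices, by Proposition \ref{prop:contractible}.

The set $\Delta^1_p$ of $p$-simplices of $\Delta^1$ consists of two constant maps and a set $\Theta_p$ of $p$ non-constant maps. Since $\Delta^1$ is the realization of $\Delta^1_\bullet$, the space $Q$ is the realization of the simplicial space
\[Q_p=\Free(\Sigma)\sqcup_{\Free(J\times\partial\Delta^1)}\Free(J\times\Delta^1_p)\simeq\Free\big(\Sigma\sqcup (J\times\Theta_p)\big).\]
So $Q_p$ is the groupoid of pairs $(A,T)$, where $A$ is a finite sorted set and $T$ is a finite set labeled by $J\times\Theta_p$. The map $Q_p\to R$ sends $(A,T)$ to the coproduct of $F(A)$ and of one copy of $F_j$ for each element of $T$ with a label $(j,\theta)$.

This functor is faithful, so its homotopy fiber over $X$ is equivalent to a set $Z_p$, namely the set of isomorphism classes of pairs $(A,T)$ equipped with an isomorphism from this coproduct to $X$. Record the image of $A$ and the images of the negative slots of the generating blocks. This identifies $Z_p$ with the set of triples consisting of a finite basis $B$ of $X$, a set $\sigma$ of pairwise disjoint negative slots lying in $B$, and a map $\sigma\to\Theta_p$.

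Every cube of $\fX$ is uniquely of the form $C(B,\sigma)$ with all slots in $\sigma$ negative. Triangulate it as $(\Delta^1)^\sigma$; this makes $\fX$ a simplicial set. Each $p$-simplex lies in a unique smallest cube, and its coordinates in that cube are all non-constant. Hence $Z_p$ is the set of $p$-simplices of $\fX$.

It remains to compare the simplicial operators. For $\alpha\colon[q]\to[p]$, the map $Q_p\to Q_q$ sends the generator $(j,\theta)$ to $(j,\theta\alpha)$ if $\theta\alpha$ is non-constant. If $\theta\alpha$ is constant at $0$ or $1$, it sends the generator to $w_j^-$ or $w_j^+$ respectively, and the compatibility with the maps to $R$ is given by \eqref{eq:path}. On $Z_p$, therefore, $\alpha$ either relabels a block, or replaces it by the entries of its negative or positive slot. This is how $\alpha$ acts on the simplices of $\fX$.

Thus $Z_\bullet\cong\fX$. Geometric realization commutes with homotopy fibers over a fixed base, so the claim follows.
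\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Group completion preserves pushouts. So $K(\cP)$ is the pushout of
\[\bS^{\oplus\Sigma}\longleftarrow\bS^{\oplus J}\oplus\bS^{\oplus J}\longrightarrow\bS^{\oplus J},\]
where the left map is given by the ranks of the $w_j^\pm$ and the right map is the fold map. This pushout is the cofiber of the difference of the two components of the left map.
\end{proof}

\subsection{The splitting}
From now on we consider Cantor algebras of type $(m,n)$, with $d=n-m\ge1$. The rank gives an $E_\infty$-map $R\to\Z/d$. So $\bR=\Sigma^\infty_+R$ is a commutative algebra in $\Z/d$-graded spectra. Let $\bS(i)$ be the sphere spectrum placed in grading $i$, and let
\[\bP=\Free(\bS(1))=\bigoplus_{N\ge0}\Sigma^\infty_+B\Sym_N .\]
Then $\pi_0\bP=\Z[x]$, with $x$ in grading $1$. For $a\in\Z[x]$ homogeneous of grading $i$, put
\[\bP\mmod a=\bP\otimes_{\Free(\bS(i))}\bS ,\]
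where the generator of $\Free(\bS(i))$ maps to $a$ and to $0$. For a commutative $\bP$-algebra $\mathbf E$, the space of $\bP$-algebra maps $\bP\mmod a\to\mathbf E$ is the space of null-homotopies of $a\colon\bS(i)\to\mathbf E$.

\begin{proposition}\label{prop:split}
There is an equivalence of graded $\bP$-algebras
\[\bR\ \simeq\ \Sigma^\infty_+\Omega^\infty(\bS/d)\times(\bP\mmod x^m),\]
where the first factor is graded by $\pi_0(\bS/d)=\Z/d$.
\end{proposition}

\begin{proof}
Put $u=1-x^d$, which has grading $0$. By Proposition \ref{prop:presentation}, the space of $\bP$-algebra maps $\bR\to\mathbf E$ is the space of homotopies between the maps $x^m,x^n\colon\bS(m)\to\mathbf E$. This is naturally equivalent to the space of null-homotopies of their difference. Hence $\bR\simeq\bP\mmod x^mu$.

The homotopy groups of $\bR$ are thus modules over
\[\Z[y]/\big(y^m(1-y)\big)\cong\Z[y]/(1-y)\times\Z[y]/(y^m),\]
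where $y$ acts as $x^d$. The two factors are obtained by inverting $y$ and $1-y$ respectively. So the map
\[\bR\longrightarrow\bR[x^{-d}]\times\bR[u^{-1}]\]
is an isomorphism on homotopy groups.

By Theorem \ref{thm:K} and the group completion theorem \cite{MS76}, the natural map $\bR[x^{-d}]\to\Sigma^\infty_+\Omega^\infty(\bS/d)$ is a homology isomorphism. Both spectra are connective, so it is an equivalence.

For the second factor, let $\mathbf E$ be a commutative $\bP$-algebra in which $u$ is invertible. Multiplication by $u$ is a natural self-equivalence of the underlying spectrum of $\mathbf E$. It identifies the null-homotopies of $x^m$ with those of $x^mu$. By the Yoneda lemma,
\[\bR[u^{-1}]\simeq(\bP\mmod x^mu)[u^{-1}]\simeq(\bP\mmod x^m)[u^{-1}].\]
Finally, $x$ is nilpotent in $\pi_0(\bP\mmod x^m)$, so $u$ is already invertible there.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
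There is an equivalence
\[\bP\mmod x^m\ \simeq\ \bigoplus_{0\le N<m}\Sigma^\infty_+B\Sym_N\ \oplus\ \bigoplus_{N\ge m}\Sigma^\infty E_N ,\]
with the $N$-th summand in grading $N \bmod d$. On the summands of $\bP$ with $N<m$, the unit $\bP\to\bP\mmod x^m$ is the evident inclusion.
\end{lemma}

\begin{proof}
Consider functors from the groupoid of finite sets to pointed spaces, with the tensor product
\[(Y\otimes Y')(S)=\bigvee_{S=S_1\sqcup S_2}Y(S_1)\wedge Y'(S_2).\]
Let $\Psi(Y)=\bigoplus_N\Sigma^\infty Y(\{1,\dots,N\})_{h\Sym_N}$, graded by $N\bmod d$. The functor $\Psi$ is $\Sigma^\infty$ followed by left Kan extension along a symmetric monoidal functor. So it is symmetric monoidal and preserves colimits.

Let $I$ take the value $S^0$ on singletons and the value $*$ elsewhere. Then $\Psi(I)=\bS(1)$, and therefore $\bP\mmod x^m=\Psi(Y)$ for
\[Y=\Free(I)\otimes_{\Free(I^{\otimes m})}\mathbf 1 .\]
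The group $\Sym_k$ acts freely on lists of $k$ disjoint non-empty tuples. Hence $\Free(I)(S)=S^0$ for every $S$, and $\Free(I^{\otimes m})(S)$ is the set of partitions of $S$ into ordered $m$-tuples, with a base point added.

It follows that the bar construction computing $Y(\{1,\dots,N\})$ is a pointed simplicial set. Apart from the base point, a $p$-simplex is a possibly empty simplex $\sigma$ of $L_N$ with a labeling $\sigma\to\{1,\dots,p\}$. The first face map discards the tuples labeled $1$. The inner face maps merge adjacent labels. The last face map gives the base point if some tuple is labeled $p$.

In other words, we take the union of the cubes $(\Delta^1)^\sigma$, where for $\tau\subseteq\sigma$ the cube $(\Delta^1)^\tau$ is the face on which the other coordinates equal $1$. We then send to the base point all faces on which some coordinate equals $0$. The union of the cubes is a cone, whose base is the union of these faces and is homeomorphic to $L_N$. So $Y(\{1,\dots,N\})$ is, equivariantly, the cofiber of $(L_N)_+\to S^0$.

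For $N\ge m$, the homotopy orbit space of this cofiber is $E_N$. For $N<m$, the complex $L_N$ is empty, and the unit $\Free(I)\to Y$ is an equivalence on $\{1,\dots,N\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
Let $W$ be the sum of the spectra $\Sigma^\infty_+B\Sym_N$ over those $N<m$ with $N\equiv r\pmod d$. A free algebra of rank $N<m$ admits no moves, so it has only one finite basis, and its automorphism group is $\Sym_N$. Hence the part of $\bR$ in grading $r$ is $\Sigma^\infty_+BG^{m,n}_r\oplus W$, where $W$ is included by the unit $\bP\to\bR$. All components of $\Omega^\infty(\bS/d)$ are equivalent. So Proposition \ref{prop:split} and Lemma \ref{lem:nilpotent} give
\[\Sigma^\infty_+BG^{m,n}_r\oplus W\ \simeq\ \Sigma^\infty_+\Omega_0^\infty(\bS/d)\oplus W\oplus\bigoplus_{\substack{N\ge m\\N\equiv r\bmod d}}\Sigma^\infty E_N .\]
This equivalence is compatible with the maps from $\bP$, so its component $W\to W$ is the identity. Taking the cofiber of the map from $W$ on both sides proves the theorem.
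\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homology}]
(1) The homotopy groups of $\bS/d$ are finite, so $\Omega^\infty_0(\bS/d)$ is rationally acyclic. The group $\Sym_N$ is transitive on the ordered simplices of $L_N$ of each dimension. So the quotient of the barycentric subdivision of $L_N$ by $\Sym_N$ is a simplex. As $\Sym_N$ is finite, $E\Sym_N\times_{\Sym_N}L_N$ and $B\Sym_N$ are both rationally acyclic, and hence so is $E_N$.

(2) We have $H_1(\Omega_0^\infty(\bS/d))=\pi_1(\bS/d)=\Z/\gcd(2,d)$. For $N\ge m$, the space $E\Sym_N\times_{\Sym_N}L_N$ is connected. So $H_1(E_N)$ is the cokernel of the map from its first homology to $H_1(\Sym_N)=\Z/2$. If $N\ge m+2$, the stabilizer of a vertex of $L_N$ contains a transposition, and the cokernel vanishes. If $N$ is $m$ or $m+1$, then $N<2m$ and $L_N$ is a single free orbit of points. In this case $E_N\simeq B\Sym_N$, and $H_1(E_N)=\Z/2$.

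(3) By Theorem \ref{thm:K} and the group completion theorem, the direct limit of the groups $H_1(G_r^{m,n})$ is $\Z/\gcd(2,d)$. By (2), the group $H_1(G^{m,n}_r)$ is strictly larger than this whenever $r\equiv m\pmod d$.
\end{proof}

\appendix
\section{Connectivity tools}

We collect the general results used above. Let $K$ be a cube complex, and let $h\colon K\to\mathbb R$ be affine on cubes, non-constant on edges, and $\N$-valued on vertices. Write $K^{\le k}$ for the union of the cubes on which $h\le k$. The \emph{descending link} of a vertex is the part of its link given by the cubes on which $h$ is maximal at that vertex.

\begin{lemma}[Morse Lemma, Bestvina--Brady \cite{BB97}]\label{lem:morse}
Up to homotopy, $K^{\le k}$ is obtained from $K^{\le k-1}$ by attaching cones on the descending links of the vertices of height $k$. In particular, if these links are $q$-connected, then the pair $(K^{\le k},K^{\le k-1})$ is $(q+1)$-connected.
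\end{lemma}

\begin{theorem}[Brown {\cite[Corollary 3.3]{Br87}}]\label{thm:brown}
Let a group $G$ act with finite cell stabilizers on a contractible complex $K$. Suppose that $K$ is the union of invariant cocompact subcomplexes $K_1\subseteq K_2\subseteq\cdots$, and that the connectivity of $(K_{k+1},K_k)$ tends to infinity. Then $G$ is of type $F_\infty$.
\end{theorem}

The last lemma is known in topological combinatorics; see \cite{Me01,Ka09}. We include the short proof. Stars are understood to be closed.

\begin{lemma}\label{lem:stars}
Let $k\ge-1$. Let $L$ be a finite flag complex in which every set of at most $2k+2$ vertices is contained in the star of some vertex. Then $L$ is $k$-connected.
\end{lemma}

\begin{proof}
We induct on $k$. For $k=-1$, the hypothesis says that $L$ is non-empty. For $k\ge0$, cover $L$ by the stars of its vertices. Any $2k+2$ stars have a common vertex. So the nerve contains the $(2k+1)$-skeleton of the simplex on its vertices, and is $k$-connected. By the nerve theorem \cite[Theorem 10.6]{Bj95}, it is enough to show that every non-empty intersection of $t$ stars is $(k-t+1)$-connected.

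This is clear for $t=1$ and for $t\ge k+2$. Otherwise, let $L'$ be the intersection of the stars of $v_1,\dots,v_t$, which is a full subcomplex of $L$. Take at most $2(k-t+1)+2$ vertices of $L'$. Together with the $v_i$, they number at most $2k+4-t\le2k+2$. So all of them lie in the star of some vertex, which then belongs to $L'$. By induction, $L'$ is $(k-t+1)$-connected.
\end{proof}

\end{document}
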